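\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Direct}{\mathit{Direct}}
\newcommand{\attr}{\mathit{attr}_1}
\newcommand{\Hubs}{\textsc{Hubs}}

\title{Tight Bounds for Bounded Liveness\\ in Graphs, MDPs, and Game Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{bounded B\"uchi objective} with bound $d$ asks that, from some point on, a play sees a B\"uchi vertex in every window of $d$ steps. For models with $n$ vertices and $m$ edges, Chatterjee, Henzinger, Kale, and Svozil gave a randomized $\Ot(n^{2.5})$-time algorithm for graphs and an $O(n^2d)$-time algorithm for game graphs. They left open whether these bounds can be improved, whether the randomization is needed, and whether there are conditional lower bounds. We answer the three questions.
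\begin{itemize}
\item Graphs can be solved deterministically in $\Ot(m\cdot\min(d,n/d))$ time, which is always $\Ot(m\sqrt n)$. Under the BMM conjecture, no combinatorial algorithm is polynomially faster, for any density and any $d$. Thus the problem is hardest at $d=\sqrt n$ and takes near-linear time at both ends of the range.
\item Game graphs can be solved in $O(nm)$ time, and Markov decision processes in $\Ot(dm)$ expected time. For both models we prove conditional lower bounds of $(dm)^{1-o(1)}$. They are tight for Markov decision processes, for dense game graphs, and for game graphs with $d=\Theta(n)$.
\end{itemize}
In particular, for combinatorial algorithms and under the BMM conjecture, bounded liveness with one player is harder than ordinary liveness with two.
\end{abstract}

\section{Introduction}

In this work, we study the time needed to compute the winning set of a bounded liveness objective.

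\para{Models.}
The algorithmic analysis of reactive systems rests on three models. In a \emph{graph}, the system makes every choice. In a \emph{Markov decision process (MDP)}, some choices are random. In a \emph{game graph}, some choices belong to an adversary.

\para{Liveness and bounded liveness.}
The basic liveness requirement is the B\"uchi objective: a set $B$ of vertices must be visited infinitely often. It tolerates arbitrarily long waits between visits. The \emph{bounded B\"uchi objective} adds a deadline: eventually, consecutive visits must be at most $d$ steps apart. B\"uchi objectives take linear time in graphs~\cite{Tarjan72} and $O(n^2)$ time in game graphs~\cite{CH14}. Our subject is the price of the deadline.

\para{Previous results.}
The problem is the topic of~\cite{CHKS21} and of a chapter of Svozil's thesis~\cite{Svozil}. For graphs, these works give deterministic algorithms with running times $O(dm)$ and $O(|B|m)$, and a Monte Carlo algorithm with running time $O((m+|B|^2)\sqrt n\log n)$. In the worst case, all three are at least quadratic on sparse graphs, and the deterministic ones are cubic on dense graphs. For game graphs, they give an $O(n^2d)$-time algorithm, whose bound is cubic even for sparse inputs.

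\para{Open questions.}
The conclusion of the thesis poses three questions on bounded liveness.
\begin{itemize}
\item \emph{Question 1.} Can the bounds $\Ot(n^{2.5})$ for graphs and $O(n^2d)$ for game graphs be improved?
\item \emph{Question 2.} Can graphs be solved deterministically in subcubic time?
\item \emph{Question 3.} Does a conditional lower bound separate bounded B\"uchi games from B\"uchi games?
\end{itemize}

\para{Our contributions.}
Table~\ref{tab:results} lists the results.
\begin{enumerate}
\item \emph{Graphs.} We give a deterministic combinatorial algorithm with running time $\Ot(m\cdot\min(d,n/d))$ (Theorem~\ref{thm:graphs}). For sparse graphs the worst case drops from $n^2$ to $\Ot(n^{1.5})$, and for $d=\Theta(n)$ the algorithm is near-linear at every density. Under the BMM conjecture, the bound is optimal among combinatorial algorithms for all polynomial relations between $n$, $m$, and $d$ (Theorem~\ref{thm:lbgraphs}).
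\item \emph{Game graphs and MDPs.} We give an $O(nm)$-time algorithm for game graphs (Theorem~\ref{thm:games}) and an $\Ot(dm)$ expected time algorithm for MDPs (Theorem~\ref{thm:mdps}). We prove a conditional lower bound of $(dm)^{1-o(1)}$ for both models (Theorem~\ref{thm:lbgames}). For sparse inputs it applies to all algorithms, combinatorial or not.
\end{enumerate}
So Questions~2 and~3 have positive answers. For Question~1, the old bounds can be improved on sparse inputs, and on dense graphs for large $d$. As worst-case bounds for dense inputs, both are conditionally optimal among combinatorial algorithms.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Model & Previous~\cite{CHKS21} & New upper bound & New lower bound\\
\midrule
Graphs & $O(dm)$, $O(|B|m)$, & $\Ot(m\cdot\min(d,n/d))$ & $m\cdot\min(d,n/d)$\\
 & $\Ot((m+|B|^2)\sqrt n)$ randomized & & \\
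MDPs & --- & $\Ot(dm)$ expected & $dm$\\
Game graphs & $O(n^2d)$ & $O(nm)$ & $dm$\\
\bottomrule
\end{tabular}
\caption{Bounded B\"uchi objectives. The lower bounds are conditional and exclude polynomial improvements; Section~\ref{sec:lb} states the assumptions and the class of algorithms for each.}
\label{tab:results}
\end{table}

\para{Technical contributions.}
\begin{enumerate}
\item For graphs, we avoid counting steps. A few hub vertices account for all long routes between B\"uchi vertices. Short routes are relaxed to plain reachability. Whenever the relaxation turns out to be wrong, we find $d/2$ vertices that no short route can use, and we delete them. This happens at most $2n/d$ times.
\item For game graphs, we show that the natural fixed-point iteration gains at least $d$ vertices in every two rounds. The factor $d$ in the cost of a round therefore cancels.
\item For the lower bounds, we let the elapsed time since the last B\"uchi vertex carry an index. In a graph, each index needs its own path of length about $d$, which explains the term $n/d$. With an adversary or with chance, all indices can share two paths, and one instance evaluates a circuit on $\Theta(d)$ different inputs.
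\end{enumerate}

\para{Significance.}
The bounds separate the \emph{objectives}: dense bounded B\"uchi graphs need $n^{2.5-o(1)}$ combinatorial time, whereas B\"uchi games take $O(n^2)$. They also separate the \emph{models}: for $d=\Theta(n)$, graphs take near-linear time, whereas MDPs and game graphs need $(nm)^{1-o(1)}$ time. One gap remains, for game graphs that are sparse and have small $d$; we discuss it in Section~\ref{sec:conclusion}.

\para{Related work.}
Finitary liveness goes back to Alur and Henzinger~\cite{AH98}. Window objectives~\cite{CDRR15,BHR16} and consumption games~\cite{BCKN12} are closely related to bounded liveness. The iteration in our algorithm for game graphs is the one used for window objectives in~\cite{CDRR15}; we contribute the bound on its number of rounds.

Hitting long shortest paths by a sample is due to Ullman and Yannakakis~\cite{UY91} and is also the basis of the randomized algorithm in~\cite{CHKS21}. Deterministic constructions of such sets appear in~\cite{King99,KS21}. The version that we need combines King's greedy selection~\cite{King99} with the two-sided ball growing used for decremental strongly connected components~\cite{CHILP16,BPW19}, and we prove it in full. Paths of staggered lengths were used by Roditty and Zwick~\cite{RZ11} in lower bounds for dynamic shortest paths, and our reduction for graphs adapts this device to a static problem.

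Other questions of the thesis have been answered elsewhere. Strongly connected components can be maintained under deletions in deterministic almost-linear time~\cite{BCK24}. A polynomial-time algorithm for mean-payoff and parity games is due to OpenAI; see~\cite{Comin26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Models and Objectives}

\para{Models.}
A \emph{game graph} is a finite directed graph $G=(V,E)$ whose vertices are divided between player~1 and player~2. In an \emph{MDP}, the vertices of player~2 are replaced by random vertices, which choose a uniformly random successor. In a \emph{graph}, player~1 owns every vertex. We put $n=|V|$ and $m=|E|$, and assume that every vertex has a successor, so that $m\ge n$. Logarithms written $\log$ are binary, and $\Ot(\cdot)$ hides polylogarithmic factors.

\para{Plays and objectives.}
A \emph{play} is an infinite walk. Fix a set $B\subseteq V$ of \emph{B\"uchi vertices} and an integer $d\ge1$. A \emph{gap} of a play is a block of $d$ consecutive positions whose vertices all lie outside $B$. The \emph{bounded B\"uchi objective} consists of the plays with finitely many gaps. A \emph{segment} is a walk with at least one edge whose end vertices are in $B$ and whose inner vertices are not. It contains a gap if and only if it has more than $d$ edges.

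\para{Winning sets.}
A vertex is \emph{winning} if player~1 has a strategy from it that ensures the objective. In a game graph, this must hold against every strategy of player~2; in an MDP, it must hold with probability~1. The \emph{winning set} consists of the winning vertices. We assume $d\le n$, since larger bounds give the same winning set as $d=n$ (Remark~\ref{rem:larged}).

\subsection{Basic Algorithmic Results}

Strongly connected components (SCCs) can be computed in linear time~\cite{Tarjan72}. So can the \emph{attractor} $\attr(Z)$, the set of vertices from which player~1 can force a visit to $Z$. Safety and B\"uchi games are determined, and each player has one memoryless strategy that wins from all of that player's winning vertices~\cite{Zielonka98}. In an MDP, the vertices from which a given set can be reached with probability~1 can be computed in $\Ot(m)$ expected time~\cite{CDHS19}.

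For a game graph and $Z\subseteq V$, let $\Direct(Z)$ be the set of vertices from which player~1 can ensure that the longest prefix of the play that avoids $Z$ has no gap. If $Z$ is never visited, this prefix is the whole play. Note that $Z\subseteq\Direct(Z)$.

\begin{lemma}\label{lem:direct}
The set $\Direct(Z)$ can be computed in $O(dm)$ time. Moreover:
\begin{enumerate}
\item From a vertex outside $\Direct(Z)$, player~2 can force a gap within $n(d+1)$ steps, without visiting $Z$ up to the end of the gap.
\item A strategy of player~1 that witnesses $v\in\Direct(Z)$ keeps the play from $v$ inside $\Direct(Z)$ until $Z$ is visited.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend each vertex by a counter in $\{0,\dots,d\}$ that records the number of consecutive non-B\"uchi vertices ending at the current position. Stop the play when it visits $Z$. Player~1 must avoid counter value $d$ outside $Z$. This is a safety game with $n(d+1)$ vertices and $O(dm)$ edges, which gives the running time and (1). If (2) failed, player~2 could lead the play out of $\Direct(Z)$ before visiting $Z$ and then apply (1).
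\end{proof}

\subsection{Conjectured Lower Bounds}

As usual, an algorithm is called \emph{combinatorial} if it does not rely on fast matrix multiplication or similar algebraic methods. All algorithms and reductions in this paper are combinatorial. We use the following standard conjectures; see~\cite{VW18}. We state the first in terms of triangles, which is equivalent to its form for Boolean matrix multiplication~\cite{WW18}.

\begin{conjecture}[BMM]\label{conj:bmm}
For no $\epsilon>0$ can a combinatorial algorithm detect a triangle in an $N$-vertex graph in $O(N^{3-\epsilon})$ time.
\end{conjecture}

\begin{conjecture}[Combinatorial $k$-Clique]\label{conj:clique}
For no $k\ge3$ and $\epsilon>0$ can a combinatorial algorithm detect a $k$-clique in an $N$-vertex graph in $O(N^{k-\epsilon})$ time.
\end{conjecture}

\begin{conjecture}[Orthogonal Vectors]\label{conj:ov}
For no $\epsilon>0$ can one decide in $O(N^{2-\epsilon}\cdot\mathrm{poly}(D))$ time whether two sets $S_1,S_2\subseteq\{0,1\}^D$ of size $N$ contain a pair of orthogonal vectors, one from each set.
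\end{conjecture}

\begin{remark}
Several other hypotheses were refuted in 2026 by algebraic algorithms, among them the 3SUM and APSP hypotheses~\cite{AVW26}, SETH, and the $k$-clique hypothesis for unrestricted algorithms; see the overview in~\cite{Unified26}. We know of no refutation of the three conjectures above, but Conjecture~\ref{conj:ov} can no longer draw support from SETH. Our reductions do not depend on the status of any conjecture.
\end{remark}

\section{Algorithms for Graphs}\label{sec:graphs}

In this section, we present an $\Ot(mn/d)$-time algorithm for graphs. We first restate the problem in terms of distances.

Let $G^\circ$ arise from $G$ by splitting each $b\in B$ into a source copy, which keeps the outgoing edges, and a sink copy, which keeps the incoming edges. Let $\delta(x,y)$ be the distance in $G^\circ$. A B\"uchi vertex stands for its source copy in the first argument and for its sink copy in the second. Thus, for $b,b'\in B$, the value $\delta(b,b')$ is the length of a shortest segment from $b$ to $b'$, also when $b=b'$. We put $\delta(x,A)=\min_{b\in A}\delta(x,b)$, with $\min\emptyset=\infty$.

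Call $A\subseteq B$ \emph{self-supporting} if $\delta(b,A)\le d$ for all $b\in A$. Unions of self-supporting sets are self-supporting, so there is a largest one. We call it the \emph{core} and denote it by $B^*$.

\begin{lemma}\label{lem:core}
A vertex of a graph is winning if and only if it can reach $B^*$.
\end{lemma}
\begin{proof}
From $B^*$, player~1 can follow segments of length at most $d$ into $B^*$ forever. Conversely, in a winning play, the B\"uchi vertices that occur infinitely often form a nonempty self-supporting set.
\end{proof}

\subsection{An $\Ot(mn/d)$-time Algorithm}

We use the following tool, which is proved in Section~\ref{sec:hubs}.

\begin{proposition}\label{prop:hubs}
Given a directed graph with $n\ge2$ vertices and $m$ edges and an integer $k\ge1$, one can compute deterministically, in $O(k(m+n\log n)\log n)$ time, a set $H$ of at most $k$ vertices with the following property. Whenever the distance from $x$ to $y$ is finite and at least $7(n/k)\log^2n$, some shortest path from $x$ to $y$ meets $H$.
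\end{proposition}

We apply it to $G^\circ$, which has at most $2n$ vertices, with $k=\lceil 28(n/d)\log^2(2n)\rceil$. The resulting set $H$ of \emph{hubs} satisfies, for all $b,b'\in B$,
\begin{equation}\label{eq:hub}
d/2<\delta(b,b')<\infty\quad\Longrightarrow\quad \delta(b,h)+\delta(h,b')=\delta(b,b')\ \text{ for some }h\in H.
\end{equation}

\para{Key idea.}
The hubs give the exact lengths of all long shortest segments. A short segment meets the deadline with room to spare, so its length is irrelevant, and we would like to test only whether it exists. This test also accepts segments that are much too long. But a shortest route of length $d$ to the current candidates contains $d/2$ vertices that are far from all candidates. These vertices are useless for short segments, now and later.

\para{Algorithm description.}
The algorithm maintains a set $A\subseteq B$ of candidates for the core and a set $U\subseteq V\setminus B$ of usable vertices. A vertex $b\in A$ is
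\begin{itemize}
\item \emph{hub-supported} if $\delta(b,h)+\delta(h,A)\le d$ for some $h\in H$, and
\item \emph{path-supported} if some segment from $b$ to $A$, of any length, has all its inner vertices in $U$.
\end{itemize}
For $v\in U$, let $\rho(v)$ be the length of a shortest walk from $v$ to $A$ all of whose vertices except the last are in $U$. If there is no such walk, $\rho(v)=\infty$. The details are in Algorithm~\ref{alg:core}.

\begin{algorithm}[ht]
\caption{Computing the core of a graph}\label{alg:core}
Compute $H$, and $\delta(b,h)$ and $\delta(h,b)$ for all $h\in H$ and $b\in B$\;
$A\gets B$; $U\gets V\setminus B$\;
\While{true}{
  \While{some $b\in A$ is neither hub-supported nor path-supported}{
    $A\gets A\setminus\{b\}$\;\label{line:trim}
  }
  Compute $\rho$ by a backward breadth-first search from $A$\;
  \lIf{no $v\in U$ has $\rho(v)=d$}{\Return $A$}
  $U\gets\{v\in U\mid\rho(v)\le d/2\}$\;\label{line:prune}
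}
\end{algorithm}

\para{Correctness.}
Let $U^*=\{v\in V\setminus B\mid\delta(v,B^*)\le d/2\}$.

\begin{lemma}\label{lem:invariant}
Throughout Algorithm~\ref{alg:core}, we have $B^*\subseteq A$ and $U^*\subseteq U$.
\end{lemma}
\begin{proof}
Both inclusions hold initially. We show that each deletion preserves them.

Consider Line~\ref{line:trim}, and let $b\in B^*$. There is $b'\in B^*\subseteq A$ with $\delta(b,b')\le d$. If $\delta(b,b')>d/2$, then $b$ is hub-supported by~\eqref{eq:hub}. Otherwise, all inner vertices of a shortest segment from $b$ to $b'$ are in $U^*\subseteq U$, and $b$ is path-supported. So $b$ is not deleted.

Consider Line~\ref{line:prune}, and let $v\in U^*$. A shortest path from $v$ to $B^*$ in $G^\circ$ has length at most $d/2$, and all its vertices except the last are in $U^*\subseteq U$. Its last vertex is in $A$. Hence $\rho(v)\le d/2$, and $v$ is not deleted.
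\end{proof}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:core} returns $B^*$ after at most $2n/d+1$ iterations of its outer loop.
\end{lemma}
\begin{proof}
The finite values of $\rho$ form an initial interval of the positive integers. In an iteration that does not return, $\rho$ takes the value $d$, and so it takes every value in $\{\lfloor d/2\rfloor+1,\dots,d\}$. Line~\ref{line:prune} then removes at least $d/2$ vertices. There are at most $2n/d$ such iterations.

In the last iteration, all finite values of $\rho$ are at most $d-1$, and every $b\in A$ is supported. If $b$ is hub-supported, then $\delta(b,A)\le d$ by the triangle inequality. If $b$ is path-supported, then it has an edge into $A$ or to a vertex with finite $\rho$, and again $\delta(b,A)\le d$. So $A$ is self-supporting, that is, $A\subseteq B^*$. Lemma~\ref{lem:invariant} gives equality.
\end{proof}

\para{Running time.}
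The two kinds of support are maintained differently. The data for hub support persist over the whole run, while the data for path support are rebuilt in each iteration.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:core} can be implemented in $O(m(n/d)\log^4n)$ time.
\end{lemma}
\begin{proof}
We have $k=O((n/d)\log^2n)$, so Proposition~\ref{prop:hubs} takes $O(m(n/d)\log^4n)$ time. Two breadth-first searches per hub take $O(km)$ time. For each hub $h$, they give a list of $B$ sorted by increasing $\delta(h,\cdot)$ and a list sorted by decreasing $\delta(\cdot,h)$.

\emph{Hub support.} For each $h$, we keep a pointer to the first element of $A$ in the first list, which determines $\delta(h,A)$. This value never decreases. Hence the vertices $b$ with $\delta(b,h)+\delta(h,A)\le d$ form a shrinking suffix of the second list, which we mark with a second pointer. Each $b$ stores the number of hubs whose suffix contains it. After a deletion from $A$, we advance all pointers as far as needed and update these numbers. Since pointers only move forward, the total time is $O(kn)$.

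\emph{Path support.} Within one iteration of the outer loop, $U$ is fixed. We compute the SCCs of $G[U]$ and call an SCC \emph{live} if it can reach $A$ through $U$. As the SCCs form an acyclic graph, an SCC is live if and only if it has an edge to $A$ or to another live SCC. Each SCC stores the number of such edges. Each $b\in A$ stores the number of its edges to $A$ or to live SCCs, and it is path-supported if and only if this number is positive. When a vertex leaves $A$, or the number of an SCC drops to zero, we decrement the numbers along its incoming edges. Each edge is handled once, so this takes $O(m)$ time per iteration.

A candidate is queued for deletion when both of its numbers are zero. Computing $\rho$ takes $O(m)$ time. By Lemma~\ref{lem:correct}, all iterations together take $O(mn/d+kn)$ time.
\end{proof}

Lemmas~\ref{lem:core}, \ref{lem:correct}, and~\ref{lem:time} give an $O(m(n/d)\log^4n)$-time algorithm. For small $d$ we use the $O(dm)$-time algorithm of~\cite{CHKS21} instead, which also follows from Lemmas~\ref{lem:direct} and~\ref{lem:mdp}. We obtain the following theorem.

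\begin{theorem}\label{thm:graphs}
In a graph, the winning set of a bounded B\"uchi objective can be computed deterministically in $O(m\cdot\min(d,(n/d)\log^4n))$ time. For every $d$, this is $O(m\sqrt n\log^2n)$.
\end{theorem}

\subsection{Computing the Hubs}\label{sec:hubs}

In this section, we prove Proposition~\ref{prop:hubs}. A random sample would have the required property with high probability, so the section serves only to make the algorithm deterministic.

\para{Key idea.}
We split the graph into at most three parts that a path can only visit in a fixed order, and we compute hubs for the parts recursively. This yields $O(k)$ hubs. Breadth-first search trees from these hubs give an explicit family of paths, and hitting this family brings the number of hubs back to $k$.

Let $G$ be the given graph. Below, $U$ is a set of $u>k$ vertices, $m_U$ is the number of edges of $G[U]$, and
\[
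R=2(u/k)\ln u,\qquad \ell=\lfloor (u/k)\ln(5ku)\rfloor .
\]
A subset of $U$ is \emph{small} if it has at most $u/2$ vertices. It is \emph{shallow} if the distance in $G[U]$ from any of its vertices to any other is at most $2R$.

\begin{lemma}[Splitting]\label{lem:split}
In $O(u+m_U)$ time, one can partition $U$ into possibly empty sets $X,U_1,U_2,U_3$ such that $|X|\le2k$, each $U_i$ is small or shallow, and there is no edge from $U_j$ to $U_i$ for $j>i$.
\end{lemma}
\begin{proof}
Let $\eta=k/u<1$. We maintain a set $M$, initially $U$, and two lists of parts, the \emph{front} and the \emph{back}.

Given $r\in M$, run a breadth-first search from $r$ in $G[M]$. Stop as soon as the next layer has at most $\eta$ times as many vertices as all earlier layers together. We call the union of the earlier layers the \emph{out-ball}, and the next layer its \emph{boundary}. Each layer that is added to the ball multiplies its size by more than $1+\eta$. Its radius is therefore at most $\ln u/\ln(1+\eta)\le R$. The \emph{in-ball} is defined in the same way on the reversed graph.

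While $M\ne\emptyset$, pick $r\in M$ and grow both balls in lockstep, one elementary step each in turn. As soon as one ball is complete and small, remove it and its boundary from $M$, and add the boundary to $X$. An in-ball is placed at the end of the front, and an out-ball at the beginning of the back. No edge enters a removed in-ball from the remaining set $M$, and no edge leaves a removed out-ball to $M$. The work is proportional to the size of the removed ball plus the degrees of its vertices in $G[U]$. Hence all these steps take $O(u+m_U)$ time.

Suppose instead that both balls, $I$ and $O$, are complete and neither is small. Move both boundaries from $M$ to $X$, and delete their vertices from $I$ and $O$. Place the four parts
\[
I\setminus O,\qquad I\cap O,\qquad M\setminus(I\cup O),\qquad O\setminus I
\]
between the front and the back, in this order, and stop. Within $M$, no edge enters $I$ and no edge leaves $O$, so no edge goes from a later part to an earlier one. The part $I\cap O$ is shallow, because its vertices are joined by walks through $r$. Each of the other three parts is disjoint from one of the two original balls, and is therefore small. This step occurs at most once and takes linear time.

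Each boundary has at most $\eta$ times the size of its ball, and each vertex lies in at most two of the balls whose boundaries were added to $X$. Thus $|X|\le2\eta u=2k$.

It remains to reduce the number of parts. If one part is not small, it is shallow. We then merge all parts before it, and all parts after it; both unions are small. Otherwise we scan the list and merge adjacent parts as long as their union is small. Afterwards any two adjacent parts have more than $u/2$ vertices together, so there are at most three parts.
\end{proof}

\begin{lemma}[Thinning]\label{lem:thin}
Given $S\subseteq U$ with $|S|\le5k$, one can compute in $O(k(m_U+u\log u))$ time a set $H\subseteq U$ with $|H|\le k$ and the following property. If $a\in S$ and $w$ has distance exactly $\ell$ from $a$ in $G[U]$, then some shortest path from $a$ to $w$ in $G[U]$ meets $H$.
\end{lemma}
\begin{proof}
Compute a breadth-first search tree of depth at most $\ell$ from each $a\in S$. Consider the tree paths from a root to a vertex of depth $\ell$. There are at most $5ku$ of them, and each has $\ell+1$ vertices. Repeatedly add to $H$ a vertex that lies on the largest number of paths not yet hit, until none is left. Each choice hits at least a fraction $(\ell+1)/u$ of these paths. Since $5ku\cdot e^{-k(\ell+1)/u}<1$, at most $k$ choices are made.

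For the implementation, store for each tree and each of its vertices the number of unhit paths of that tree through the vertex. Also store, for each vertex, the sum over all trees. When $v$ is chosen, subtract its number from its at most $\ell$ proper ancestors in each tree. Then set the numbers in its subtree to zero, descending only into vertices whose number is positive. The ancestor updates cost $O(k\ell)=O(u\log u)$ per choice, and finding the next maximum costs $O(u)$. The descents cost $O(u)$ per tree in total.
\end{proof}

\para{Algorithm description.}
The procedure $\Hubs(U)$ returns $U$ if $|U|\le k$. Otherwise it applies Lemma~\ref{lem:split} and forms the union $S$ of $X$ and the sets $\Hubs(U_i)$ for the small parts $U_i$. Then $|S|\le5k$, and it returns the set that Lemma~\ref{lem:thin} computes for $S$.

\begin{proof}[Proof of Proposition~\ref{prop:hubs}]
The recursion has $O(\log n)$ levels, and the sets on one level are disjoint. This gives the running time.

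For a nonempty set $U$, let $\tau(U)=7(|U|/k)\log^2|U|$, and let $\tau(\emptyset)=0$. We prove the following by induction on $|U|$: for every shortest path $P$ of $G[U]$ with more than $\tau(U)$ vertices, some shortest path of $G[U]$ with the same ends meets $\Hubs(U)$. The case $U=V$ gives the proposition.

The claim is clear for $|U|\le k$, so let $u=|U|>k$. Then $u\ge2$, and
\[
2R+1+\ell\le (u/k)(6\ln u+1+\ln5)\le7(u/k)\log u .
\]
The sum of $\tau(U_i)$ over the small parts is at most $7(u/k)(\log u-1)^2$. As $\log u\ge1$, it follows that
\[
\tau(U)\ \ge\ \sum_{U_i\text{ small}}\tau(U_i)+(2R+1)+\ell .
\]

Let $P'$ be $P$ without its last $\ell$ vertices. We first reroute $P'$ through $S$, keeping its ends and its length. If $P'$ meets $X$, there is nothing to do. Otherwise $P'$ visits each $U_i$ in one contiguous stretch. At most one part is not small. That part is shallow, so its stretch has at most $2R+1$ vertices. By the last inequality, the stretch in some small part $U_i$ has more than $\tau(U_i)$ vertices. This stretch is a shortest path of $G[U_i]$. By induction, we can replace it by a path with the same ends and length that meets $\Hubs(U_i)\subseteq S$.

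We now have a shortest path with the same ends as $P$ on which a vertex $a\in S$ is followed by at least $\ell$ edges. By Lemma~\ref{lem:thin}, the first $\ell$ of these edges can be replaced by $\ell$ edges that pass through $\Hubs(U)$.
\end{proof}

\begin{remark}\label{rem:fmm}
On dense graphs, matrix multiplication gives another deterministic algorithm. Repeated Boolean squaring finds all pairs $b,b'$ with $\delta(b,b')\le d$ using $O(\log n)$ matrix products, and the core then takes $O(n^2)$ further time. The restriction to combinatorial algorithms in Theorem~\ref{thm:lbgraphs}(1) is therefore necessary.
\end{remark}

\section{Algorithms for Game Graphs and MDPs}\label{sec:games}

\subsection{An $O(nm)$-time Algorithm for Game Graphs}

\para{Algorithm description.}
Start with $Z_0=\emptyset$. In round $j=1,2,\dots$, compute
\[
D_j=\Direct(Z_{j-1}),\qquad Z_j=\attr(D_j).
\]
Then $Z_{j-1}\subseteq D_j\subseteq Z_j$. Stop when $Z_j=Z_{j-1}$, and return this set.

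\para{Correctness.}
Every $Z_j$ is contained in the winning set, by induction on $j$. Indeed, from $D_j$, player~1 ensures that the play either reaches $Z_{j-1}$ or has no gap at all. From $Z_j$, player~1 can force a visit to $D_j$. A finite prefix does not affect the objective.

The returned set $Z$ satisfies $Z=\Direct(Z)=\attr(Z)$. From a vertex outside $Z$, player~2 can force a gap without visiting $Z$, by Lemma~\ref{lem:direct}(1). Since $Z=\attr(Z)$, player~2 can also keep the next vertex outside $Z$. Repeating this produces infinitely many gaps. Hence $Z$ is the winning set.

\para{Running time.}
A round takes $O(dm)$ time, and the obvious bound on the number of rounds is $n+1$. The next lemma improves it. The reason is that the deadline cannot make a difference on fewer than $d$ vertices.

\begin{lemma}\label{lem:progress}
If $j\ge1$ and $Z_{j+1}\ne Z_j$, then $|Z_{j+1}\setminus Z_{j-1}|\ge d$.
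\end{lemma}
\begin{proof}
Write $Z=Z_{j-1}$ and $Y=Z_{j+1}$, and suppose that $|Y\setminus Z|<d$. Consider the following B\"uchi game on $G$. A play ends with a win for player~1 when it visits $Z$, and with a loss when it leaves $Y$. Player~1 wins an infinite play if it visits $B$ infinitely often.

Player~1 wins this game from every vertex of $Y$, in four phases: force a visit to $D_{j+1}$; avoid gaps until $Z_j$ is visited; force a visit to $D_j$; avoid gaps until $Z$ is visited. The play stays in $Y$, by the definition of attractors and by Lemma~\ref{lem:direct}(2). If it remains in the second or fourth phase forever, it visits $B$ infinitely often.

Fix a memoryless strategy that wins this game from all of $Y$. Suppose that a play from $Y$ under this strategy completes a gap before visiting $Z$. The $d$ vertices of the gap lie in $Y\setminus Z$, so one of them repeats. This gives a cycle that avoids $B$ and $Z$ and agrees with the strategy. Player~2 could follow it forever, a contradiction. Therefore $Y\subseteq\Direct(Z)\subseteq Z_j$, which contradicts $Z_{j+1}\ne Z_j$.
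\end{proof}

Let $t$ be the least index with $Z_{t+1}=Z_t$. Lemma~\ref{lem:progress} gives $n\ge|Z_t|\ge d\lfloor t/2\rfloor$. So there are $t+1\le2n/d+2=O(n/d)$ rounds, and we obtain the following theorem.

\begin{theorem}\label{thm:games}
In a game graph, the winning set of a bounded B\"uchi objective can be computed deterministically in $O(nm)$ time.
\end{theorem}

\subsection{An $\Ot(dm)$-time Algorithm for MDPs}

Given an MDP, hand its random vertices to player~2, and let $D=\Direct(\emptyset)$ in the resulting game graph.

\begin{lemma}\label{lem:mdp}
A vertex of the MDP is winning if and only if player~1 can reach $D$ from it with probability~1.
\end{lemma}
\begin{proof}
From $D$, player~1 can avoid gaps whatever the random choices are. This proves one direction.

For the other, fix any strategy of player~1, and let $L=n(d+1)$. Suppose that a history ends outside $D$. By Lemma~\ref{lem:direct}(1), player~2 could force a new gap within the next $L$ steps. The random vertices make the same choices with conditional probability at least $n^{-L}$. By the conditional Borel--Cantelli lemma, almost every play that never visits $D$ has infinitely many gaps. So a strategy that wins with probability~1 reaches $D$ with probability~1.
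\end{proof}

We compute $D$ by Lemma~\ref{lem:direct} and then apply the reachability algorithm of~\cite{CDHS19}.

\begin{theorem}\label{thm:mdps}
In an MDP, the winning set of a bounded B\"uchi objective can be computed in $O(dm)+\Ot(m)$ expected time.
\end{theorem}

\begin{remark}\label{rem:larged}
A memoryless winning strategy in a B\"uchi game never repeats a vertex in a stretch that avoids $B$. So for every $d\ge n$, both $\Direct(\emptyset)$ and the winning set of a game graph equal the B\"uchi winning set. By Lemma~\ref{lem:mdp}, whose proof works for all $d$, the winning set of an MDP does not depend on $d\ge n$ either.
\end{remark}

\section{Conditional Lower Bounds}\label{sec:lb}

We prove lower bounds for each choice of density and deadline. Let $1\le\alpha\le2$ and $0<\beta\le1$ be constants. A family of instances has \emph{type $(\alpha,\beta)$} if, for a size parameter $n$, its members have $O(n)$ vertices, $O(n^\alpha)$ edges, and $d=\Theta(n^\beta)$. An algorithm \emph{for type $(\alpha,\beta)$} must meet its time bound on every such family, with constants that may depend on the family. All lower bounds hold already for deciding whether the winning set is empty.

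\subsection{Graphs}

\begin{theorem}\label{thm:lbgraphs}
Let $1\le\alpha\le2$, $0<\beta<1$, $\gamma=\min(\beta,1-\beta)$, and $\epsilon>0$. The following hold for bounded B\"uchi objectives in graphs.
\begin{enumerate}
\item Under Conjecture~\ref{conj:bmm}, there is no combinatorial $O(n^{\alpha+\gamma-\epsilon})$-time algorithm for type $(\alpha,\beta)$.
\item Any $O(n^{1+\gamma-\epsilon})$-time algorithm for type $(1,\beta)$ yields, for every fixed $k\ge3$, an algorithm that detects a $k$-cycle in a directed graph with $M$ edges in $\Ot(M^{2-\min(\epsilon,\gamma)})$ time.
\end{enumerate}
\end{theorem}

In (2), the saving in the exponent does not depend on $k$. Such an algorithm would refute the $k$-cycle hypothesis of~\cite{AHRWW19}.

\begin{reduction}\label{red:graphs}
We are given a directed graph $F$, distinct vertices $u_1,\dots,u_s$ of $F$, and integers $k\ge3$ and $d\ge s+k+1$. We build a graph with bound $d$ as follows.
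\begin{itemize}
\item For each vertex $w$ of $F$, there are vertices $(w,1),\dots,(w,k-1)$. For each edge $(w,w')$ of $F$ and each $j<k-1$, there is an edge from $(w,j)$ to $(w',j+1)$.
\item For each $i\le s$, there are vertices $b_i$, $p_i$, and $q_i$. A path with $d-k-i$ edges leads from $b_i$ to $p_i$, and a path with $i$ edges leads from $q_i$ to $b_i$. The inner vertices of these paths are new.
\item There is an edge from $p_i$ to $(w,1)$ if $(u_i,w)$ is an edge of $F$, and an edge from $(w,k-1)$ to $q_i$ if $(w,u_i)$ is an edge of $F$.
\item Two further vertices form a cycle. Every vertex without a successor gets an edge to this cycle.
\item The B\"uchi vertices are $b_1,\dots,b_s$.
\end{itemize}
\end{reduction}

\begin{lemma}\label{lem:redgraphs}
The winning set in Reduction~\ref{red:graphs} is nonempty if and only if some $u_i$ lies on a closed walk of length $k$ in $F$.
\end{lemma}
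\begin{proof}
There is a segment from $b_i$ to $b_j$ if and only if $F$ has a walk of length $k$ from $u_i$ to $u_j$. Every such segment has length $(d-k-i)+k+j=d+j-i$, which is at most $d$ if and only if $j\le i$.

If $u_i$ lies on a closed walk of length $k$, then $\{b_i\}$ is self-supporting. Conversely, suppose that the core is nonempty, and let $i$ be the least index in it. Then $b_i$ has a segment of length at most $d$ to some $b_j$ in the core. This forces $j=i$, and gives a closed walk of length $k$ through $u_i$. Now apply Lemma~\ref{lem:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbgraphs}]
For a size parameter $n$, put $s=\lceil n^\gamma\rceil$ and $d=\max(\lceil n^\beta\rceil,s+k+1)$. Then $d=\Theta(n^\beta)$ because $\gamma\le\beta$, and $sd=O(n)$ because $\gamma+\beta\le1$. We divide the vertices of $F$ into batches of at most $s$ vertices and apply Reduction~\ref{red:graphs} to each batch.

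(1) Let $F$ have $N$ vertices and no loops. A closed walk of length $3$ in $F$ is a triangle. Take $k=3$ and $n=\lceil N^{2/\alpha}\rceil$. Then $N\le n$ and $s=O(N)$. Each instance has $O(N+sd)=O(n)$ vertices and $O(N^2+sd)=O(n^\alpha)$ edges, so the type is $(\alpha,\beta)$. Building and solving the $O(N/n^\gamma)$ instances takes time
\[
O\bigl((N/n^\gamma)\,(n^\alpha+n^{\alpha+\gamma-\epsilon})\bigr)=O\bigl(N^3\,n^{-\min(\epsilon,\gamma)}\bigr),
\]
which contradicts Conjecture~\ref{conj:bmm}.

(2) Remove isolated vertices, so that at most $2M$ remain. Color coding~\cite{AYZ95} produces, for fixed $k$ and in $\Ot(M)$ time, $O(\log M)$ colorings of the vertices with $k$ colors such that any $k$ vertices receive distinct colors in one of them. For each coloring and each cyclic order of the colors, let $F$ keep only the edges that go from one color to the next. A closed walk of length $k$ in $F$ is a $k$-cycle, and every $k$-cycle survives in some $F$. Take $n=M$. The instances have type $(1,\beta)$, and each $F$ is handled in time $O(M^{1-\gamma}(M+M^{1+\gamma-\epsilon}))$.
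\end{proof}

\subsection{Game Graphs and MDPs}

\begin{theorem}\label{thm:lbgames}
Let $1\le\alpha\le2$, $0<\beta\le1$, and $\epsilon>0$. Neither in game graphs nor in MDPs do bounded B\"uchi objectives of type $(\alpha,\beta)$ admit
\begin{enumerate}
\item a combinatorial $O(n^{\alpha+\beta-\epsilon})$-time algorithm, under Conjecture~\ref{conj:bmm}, if $\beta\le\alpha/2$;
\item a combinatorial $O(n^{\alpha+\beta-\epsilon})$-time algorithm, under Conjecture~\ref{conj:clique};
\item any $O(n^{\alpha+\beta-\epsilon})$-time algorithm, under Conjecture~\ref{conj:ov}, if $\alpha=1$.
\end{enumerate}
\end{theorem}

All three parts come from one reduction. Let $C$ be a circuit with inputs $x_1,\dots,x_s$, with OR and AND gates of unbounded fan-in, and with output gate $o$. An OR gate without arguments is false, and an AND gate without arguments is true. The \emph{depth} $h$ is the largest number of wires on a path that ends in $o$. Let $e_i$ be the assignment in which only $x_i$ is true. We reduce from the question whether $C(e_i)=1$ for some $i$.

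\para{Key idea.}
The play enters the circuit after a delay that encodes $i$, and the two players walk down from the output to an input $x_j$. If $j<i$, player~2 can exhibit a missed deadline. If $j>i$, player~2 restarts the evaluation with the larger index $j$. So player~1 survives only by reaching $x_i$ itself.

\begin{reduction}\label{red:games}
Let $\lambda=h+1$ and $d=\lambda(s+2)+1$. We build a game graph as follows.
\begin{itemize}
\item The B\"uchi vertices are $z$ and $b_1,\dots,b_s$. There is an edge from $z$ to each $b_i$.
\item There is an \emph{entry path} $p_{\lambda s}\to\dots\to p_1\to o$, and an edge from $b_i$ to $p_{\lambda i}$.
\item There is an \emph{exit path} $q_{\lambda(s+1)}\to\dots\to q_1\to z$.
\item Each gate is a vertex with edges to its arguments. An AND gate without arguments has an edge to $z$, and an OR gate without arguments has an edge to $q_{\lambda(s+1)}$.
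\item Each input $x_j$ is a vertex with edges to $b_j$ and to $q_{\lambda(s+1-j)}$.
\item Player~2 owns the AND gates and the inputs. Player~1 owns all other vertices.
\end{itemize}
The corresponding MDP has random vertices in place of the vertices of player~2.
\end{reduction}

The construction adds $O(\lambda s)$ vertices to the circuit. It adds $O(\lambda s)$ edges, and at most one more per gate.

\begin{lemma}\label{lem:redgames}
In both models of Reduction~\ref{red:games}, the winning set is nonempty if and only if $C(e_i)=1$ for some $i$.
\end{lemma}
\begin{proof}
Consider a segment that starts at $b_i$. It reaches $o$ after $\lambda i+1$ edges and then follows $t$ wires, where $0\le t\le h$. If it ends with an edge from an input to $b_j$, or from an AND gate to $z$, its length is $\lambda i+t+2\le d$. If it enters the exit path from $x_j$, its length is
\[
(\lambda i+1)+t+1+\lambda(s+1-j)=\lambda(s+1+i-j)+t+2 .
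\]
For $j\ge i$, this is at most $\lambda(s+1)+h+2=d$. For $j<i$, it is at least $\lambda(s+2)+2>d$. If the segment enters the exit path from an OR gate, the same formula holds with $j=0$, and the length exceeds $d$.

Suppose that $C(e_i)=1$. Player~1 moves from $z$ to $b_i$, and from each OR gate that is true under $e_i$ to a true argument. A play from $b_i$ then visits only true gates, and it leaves the circuit at $x_i$ or at an AND gate without arguments. All its segments have length at most $d$. Hence $b_i\in\Direct(\emptyset)$, and $b_i$ is winning in both models.

Suppose that $C(e_i)=0$ for all $i$. After a visit to $b_i$, player~2 moves from each AND gate that is false under $e_i$ to a false argument. At $x_j$, player~2 moves to $b_j$ if $j>i$, and to the exit path otherwise. The play then visits only false gates, and it leaves the circuit at an input $x_j$ with $j\ne i$ or at an OR gate without arguments. So the segment from $b_i$ ends in some $b_j$ with $j>i$, or it contains a gap. Every cycle of the game graph passes through some $b_i$, and the index cannot increase forever. Thus every play under this strategy has infinitely many gaps, and the winning set of the game graph is empty. In particular $\Direct(\emptyset)=\emptyset$, so the winning set of the MDP is empty by Lemma~\ref{lem:mdp}.
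\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbgames}]
We use circuits of constant depth with exactly $\lceil n^\beta\rceil$ inputs, adding unwired inputs if necessary. If such a circuit has $O(n)$ gates and $O(n^\alpha)$ wires, Reduction~\ref{red:games} produces an instance of type $(\alpha,\beta)$ in $O(n^\alpha)$ time.

\para{Using the conjectures on triangles and cliques.}
Fix integers $a,b\ge1$ and put $k=a+2b$. Let $F$ be a simple undirected graph with $N$ vertices, and let $K_1,\dots,K_r$ be some of its $a$-cliques. With $w$ ranging over the vertices of $F$, and $Q,Q'$ over its $b$-cliques, define
\begin{align*}
g_w&=\bigvee\{x_i\mid i\le r\text{ and $w$ is adjacent to all of }K_i\}, &
g_Q&=\bigwedge_{w\in Q}g_w,\\
f_Q&=\bigvee\{g_{Q'}\mid Q\cup Q'\text{ is a $2b$-clique}\}, &
o&=\bigvee_Q\,(g_Q\wedge f_Q).
\end{align*}
Then $C(e_i)=1$ if and only if $i\le r$ and $K_i$ is contained in a $k$-clique. The circuit has depth at most $5$ and $O(N^b)$ gates. It has $O(rN+N^{2b})$ wires and can be built within this time. Take $n=\lceil N^{2b/\alpha}\rceil$, so that $N^b\le n$ and $N^{2b}=\Theta(n^\alpha)$.

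(1) Let $a=b=1$. Since $\beta\le\alpha/2$, we have $n^\beta=O(N)$. Divide the vertices of $F$ into $O(N/n^\beta)$ batches of size $r\le\lceil n^\beta\rceil$. Each circuit has $O(N^2)=O(n^\alpha)$ wires. The supposed algorithm detects a triangle in time $O((N/n^\beta)(n^\alpha+n^{\alpha+\beta-\epsilon}))=O(N^3n^{-\min(\epsilon,\beta)})$.

(2) Choose $b\ge3/\epsilon$ so large that $a=\lfloor2b\beta/\alpha\rfloor-1$ is positive. Use one circuit for all $a$-cliques. Then $rN\le N^{a+1}\le n^\beta$, so the size bounds hold. The construction takes $O(N^{2b})=O(N^{k-1})$ time. Since $2b\beta/\alpha<a+2$ and $2/\alpha\ge1$, the supposed algorithm takes time
\[
O(n^{\alpha+\beta-\epsilon})=O(N^{2b+a+2-b\epsilon})=O(N^{k-1}).
\]
This contradicts Conjecture~\ref{conj:clique}.

\para{Using the conjecture on orthogonal vectors.}
(3) Take $n=ND$. Divide $S_1$ into $O(N^{1-\beta})$ batches of $r\le\lceil N^\beta\rceil$ vectors. For a batch $y_1,\dots,y_r$, define
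\[
g_c=\bigvee\{x_i\mid i\le r,\ y_i[c]=0\}\quad(1\le c\le D),\qquad
o=\bigvee_{y\in S_2}\ \bigwedge_{c\,:\,y[c]=1}g_c .
\]
For $i\le r$, we have $C(e_i)=1$ if and only if $y_i$ is orthogonal to a vector of $S_2$. An unwired input makes the circuit true only if $S_2$ contains the zero vector, in which case an orthogonal pair exists as well. The circuit has depth at most $3$ and size $O(n)$. The total time is
\[
O\bigl(N^{1-\beta}(n+n^{1+\beta-\epsilon})\bigr)=O\bigl(N^{2-\min(\epsilon,\beta)}D^2\bigr),
\]
which contradicts Conjecture~\ref{conj:ov}.
\end{proof}

Taking $\alpha=2$ in part~(1) shows that the $O(n^2d)$ bound of~\cite{CHKS21} is conditionally optimal among combinatorial algorithms for every $d=n^\beta$. Taking $\beta=1$ in parts~(2) and~(3) shows the same for Theorem~\ref{thm:games} at every density, and among all algorithms on sparse inputs.

\section{Conclusion}\label{sec:conclusion}

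In this work, we determined the cost of bounded liveness for combinatorial algorithms, up to subpolynomial factors and under standard conjectures. It is $m\cdot\min(d,n/d)$ in graphs and $dm$ in MDPs. In game graphs it is $dm$ when the graph is dense or the bound $d$ is linear in $n$.

We did not close the remaining range for game graphs, where the lower bound is $dm$ and the upper bound is $\min(nm,n^2d)$. For $d=1$, the objective is the coB\"uchi objective, so this range contains the long-standing question whether sparse B\"uchi games can be solved in truly subquadratic time. A second direction for future work is the complexity of dense inputs when matrix multiplication is allowed. Remark~\ref{rem:fmm} gives a speed-up for graphs, and we do not know one for MDPs or game graphs.

\end{document}
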